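\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Gb}{\overline\Gamma}
\newcommand{\Sb}{\overline S}
\newcommand{\gb}{\bar g}
\newcommand{\V}{{\cal V}}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\Tr}{{\rm Tr}\,}

\begin{document}

\title{Exact infrared logarithms of dynamically massive gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a low-energy theorem for Yang-Mills theories whose gluons become massive through the Schwinger mechanism. We assume the Slavnov-Taylor identities, an infrared finite gluon propagator and ghost dressing function in the Landau gauge, and that the scalar producing the vertex poles is the only massless composite state. No truncation or vertex Ansatz is involved. The leading interactions of the scalar turn out to be completely fixed, and its loop cancels exactly one half of the ghost loop in the gluon propagator and in every transversely projected gluon vertex. The infrared logarithms are therefore half as strong as the existing all-order formulas predict. A parameter-free relation between the gluon and ghost propagators follows, together with the exact logarithm of the background gluon propagator. Away from the Landau gauge, the transverse gluon propagator develops a massless pole at second order in the gauge-fixing parameter.
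\end{abstract}

\maketitle

In the Landau gauge, the gluon propagator of Yang-Mills theory and the dressing function of the ghost both approach finite values at zero momentum~\cite{lattice}. The saturation of the gluon propagator was anticipated from the Schwinger-Dyson (SD) equations of the pinch technique (PT)~\cite{Cornwall82}, where it signals a dynamically generated mass. Its prerequisites were examined by Aguilar and Papavassiliou~\cite{AP}, in the scheme that combines the PT with the background field method (BFM). Keeping the one-loop dressed gluon diagrams in the Feynman gauge, they showed that infrared finite solutions require massless poles in the three-gluon vertex. They then obtained such solutions from a model vertex with adjustable residues.

Much has since been learned about these poles. In their absence all seagull contributions cancel~\cite{seagull}. They are produced by a massless colored scalar, whose formation is described by a Bethe-Salpeter equation~\cite{AIMP}; a nonlinear version of that equation also fixes the scale of the mass~\cite{FP}. The Slavnov-Taylor identities (STIs) demand double poles as well as simple ones~\cite{double}. Most recently, Comitini~\cite{Comitini} showed that, in the operator formalism of Kugo and Ojima~\cite{KO}, a gluon mass implies the existence of this scalar. He identified it as an unphysical Goldstone boson, with a decay constant set by the PT-BFM propagator at the origin.

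The approach to saturation has been attributed to a different effect. The ghost remains massless, and its loops generate logarithms in the inverse gluon propagator and in the gluon vertices~\cite{ABIP,facets}. The sharpest result is due to Barrios, Pel\'aez and Reinosa~\cite{BPR}. It concerns the Curci-Ferrari model, in which a mass term is added to the gauge-fixed Lagrangian~\cite{TW}. To all orders, the leading logarithm of that model is given by a single ghost loop, multiplied by a power of the exact ghost dressing function at the origin. The same authors argue that this formula extends to the Faddeev-Popov theory with a dynamical mass. The scalar does not enter these logarithms, as seems natural, since its poles are longitudinal and are annihilated by Landau gauge propagators.

In this article we show that the scalar does contribute, and we compute its contribution exactly. The outcome is a further necessary condition for infrared finite solutions: besides the longitudinal poles, they must contain a two-scalar branch cut of fixed strength in the {\it transverse} sector. We use the power counting of Weinberg~\cite{Weinberg}, and follow Leutwyler~\cite{Leutwyler} in deducing the low-energy action from Ward identities. Two ingredients of the answer are old. One is the gauged nonlinear sigma model, which Cornwall proposed as a description of the gluon mass~\cite{Cornwall82,Cornwall74}. The other is the one-loop fact that, in massive Yang-Mills theory, the Goldstone loop is minus one half of the ghost loop~\cite{SF}. What we add is the demonstration that a dynamically massive theory has no other option, the exact normalization of the effect, and its consequences for the gluon Green's functions.

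We begin with the notation. The gauge group is $SU(N)$, with adjoint Casimir $C_A=N$, and space-time is Euclidean, of dimension $d=3$ or $4$. Color indices are suppressed, with $(U\times V)^a=f^{abc}U^bV^c$ and $D_\mu=\partial_\mu+gA_\mu\times$. The gluon and ghost propagators are $P_{\mu\nu}(q)\Delta(q^2)$ and $F(q^2)/q^2$, where $P_{\mu\nu}(q)=\delta_{\mu\nu}-q_\mu q_\nu/q^2$. We define
\be
m^2=\Delta^{-1}(0)\,,\qquad \gb=g\,F(0)\,.
\label{defs}
\ee
Renormalization is carried out in the Taylor scheme, where the ghost-gluon vertex constant is $\widetilde Z_1=1$. In other schemes $\gb=g\widetilde Z_1F(0)$.

Let $\Gamma$ generate the one-particle irreducible (1PI) functions, including sources $K_\mu$ and $L$ for the BRST variations $D_\mu c$ and $-\frac g2\,c\times c$. The equations of motion of the antighost $\bar c$ and of the Nakanishi-Lautrup field $B$ (integrated along the imaginary axis) imply
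\be
\Gamma=\int B\,\partial\!\cdot\! A+\Gb[A,c,\Kt,L]\,,\quad
\Kt_\mu=K_\mu+\partial_\mu\bar c\,.
\label{gam}
\ee
All STIs are then contained in
\be
\int\left(\frac{\delta\Gb}{\delta\Kt_\mu}\frac{\delta\Gb}{\delta A_\mu}
+\frac{\delta\Gb}{\delta L}\frac{\delta\Gb}{\delta c}\right)=0\,.
\label{sti}
\ee
Finally, Taylor's theorem, in its functional form~\cite{Taylor}, states that
\be
\Gb-g\int\Big[\Kt_\mu\,(A_\mu\times c)-\tfrac12 L\,(c\times c)\Big]
\label{taylor}
\ee
is unchanged when $c$ is shifted by a constant.

Our assumptions are the following.

(i) Eqs.~(\ref{gam})--(\ref{taylor}) hold beyond perturbation theory. The Green's functions respect translations, $O(d)$, global color rotations and ghost number.

(ii) $\Delta(0)$ and $F(0)$ are finite and positive.

(iii) The only massless composite state is one adjoint scalar, $\phi$. To be precise, the low-momentum expansion of $\Gamma$ is generated by the dimensionally regularized Feynman graphs of an action
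\be
\int B\,\partial\!\cdot\! A+\Sb[A,\phi,c,\Kt,L]\,.
\label{seff}
\ee
Here $\Sb$ is a local power series in the fields and their derivatives, with the global symmetries listed in (i). It contains a kinetic term for $\phi$ but no potential and, in accordance with (ii), a gluon mass term and a ghost kinetic term. Its coefficients are otherwise arbitrary. The Legendre transformation is taken with respect to the elementary fields only, so that the lines of $\phi$ appear in $\Gamma$ as the Schwinger poles.

Assumption (iii) is the usual premise of low-energy theorems. It says that the bound state of~\cite{AIMP,FP,Comitini} propagates like any other particle, and that whatever has a mass gap can be expanded in the momenta. We do not assume a transformation law for $\phi$, or any symmetry of $\Sb$ beyond the global ones. Excluding a potential is natural, because a term $\phi^n$ would give the most singular tree contribution to the correlator of $n$ fields $B$, which vanishes by BRST symmetry.

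The central result can now be stated. Under (i)--(iii), for a gauge field with $\partial\cdot A=0$, and with all other arguments of $\Gamma$ set to zero,
\be
\Gamma[A]=\frac{m^2}{2}\int A^2-\kappa\,\Tr\ln\M+\Gamma_{\rm loc}[A]+\dots,
\label{main}
\ee
where
\be
\M=-\partial_\mu(\partial_\mu+\gb\,A_\mu\times)\,,\qquad \kappa=\frac12\,.
\label{kappa}
\ee
The terms are ordered as follows. Let the non-exceptional momenta of an $n$-gluon function be multiplied by $t\to0$. The trace contributes at order $t^{d-n}$, with a logarithm if $d=4$ and $n\le4$. The term $\Gamma_{\rm loc}$ contributes a polynomial of degree $4-n$. The omitted terms are $O(t^{2d-2-n})$, up to logarithms. The ghost loop alone would give $\kappa=1$, and we keep $\kappa$ explicit in order to compare the two cases.

The derivation consists of isolating the leading part of $\Sb$, determining it from the identities, and evaluating one loop. We assign weight one to $\partial_\mu$, $A_\mu$ and $\Kt_\mu$, weight two to $L$, and weight zero to $\phi$, $c$, $\bar c$ and $B$. By $O(d)$ invariance every term of the action has even weight, and by (iii) none has weight zero. We take the propagators from the terms of weight two. A line joining fields of weights $w$ and $w'$ is then homogeneous of degree $w+w'-2$ in its momentum.

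Consider a connected graph with $\ell$ loops, vertices of weights $w_v$, and external legs of total weight $w_E$. The number of its lines exceeds that of its vertices by $\ell-1$, so its degree in the external momenta is
\be
\omega=2-w_E+(d-2)\,\ell+\sum_v\,(w_v-2)\,.
\label{count}
\ee
The leading term of $\Gb$, to be called $\Gb_0$, thus consists of the tree graphs of the weight-two action $\Sb_2$. In other words, it is $\Sb_2$ evaluated at its stationary point in $\phi$. Since Eqs.~(\ref{sti}) and (\ref{taylor}) are homogeneous in the weight, $\Gb_0$ satisfies them by itself.

After integrations by parts, the most general $\Sb_2$ reads
\bea
\Sb_2&=&S_g+\int\Big[\Kt_\mu R_\mu+L\,Wcc+Q\,\Kt_\mu\Kt_\mu cc\Big],
\nonumber\\
R_\mu&=&Z\,\partial_\mu c+T A_\mu c+T'\partial_\mu\phi\;c\,,
\nonumber\\
S_g&=&\frac12\int\Big[M_{ab}\,(A-\V)^a_\mu(A-\V)^b_\mu
\nonumber\\
&&\qquad+\,N_{ab}\,\partial_\mu\phi^a\partial_\mu\phi^b\Big],
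\label{general}
\eea
with $\V^a_\mu=v^a_b\,\partial_\mu\phi^b$. The color tensors $W$, $Q$, $Z$, $T$, $T'$, $M$, $N$ and $v$ are arbitrary power series in $\phi$.

At $\phi=0$ the matrices are multiples of the identity, and Eq.~(\ref{count}) identifies $M(0)=m^2$ and $Z(0)=F^{-1}(0)$. Eliminating $\phi$ from the quadratic terms, one finds that the longitudinal gluon two-point function equals
\be
\frac{m^2N(0)}{m^2v^2(0)+N(0)}\,,
\ee
where the denominator is the nonzero kinetic coefficient of $\phi$. Eq.~(\ref{sti}) requires this function to vanish. Hence $N(0)=0$ and $v(0)\neq0$, which is the need for massless poles found in~\cite{AP}. We normalize $\phi$ such that $v(0)=1$. In the absence of sources its equation of motion is then $E=0$, with
\be
E\equiv\frac{\delta S_g}{\delta\phi}=m^2(\partial\!\cdot\! A-\partial^2\phi)+\mbox{nonlinear terms}\,.
\ee
We denote the iterative solution by $\phi[A]$.

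The following observation turns identities for $\Gb_0$ into local statements. {\it Suppose that a local expression $x(A,\phi)$ vanishes at $\phi=\phi[A]$, for every $A$. If $x$ has weight zero or one, it vanishes identically. If it is a scalar of weight two, it equals $E$ times a power series in $\phi$.}

To prove this, note that $\partial\cdot A$ enters $E$ with a coefficient $m^2+O(\phi)$, which is invertible. Subtracting a multiple of $E$ therefore removes $\partial\cdot A$ from a scalar of weight two. In all cases we are left with a function of $\phi$, $\partial_\mu\phi$, $\partial^2\phi$ and $A_\mu$. Its term of lowest order in the fields must vanish on the solutions of the linearized equation. These are $A_\mu=\partial_\mu\phi+A^T_\mu$, with $\phi$ arbitrary and $A^T$ an arbitrary divergence-free field. At a given point the four arguments can thus take any values. Hence the lowest term is zero, and so is the whole function.

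We now determine $\Sb_2$ in four steps.

(a) The terms of $\Gb_0$ that are linear in $\Kt$ or $L$ are those of $\Sb_2$, evaluated at $\phi[A]$. Eq.~(\ref{taylor}) and the observation above give
\be
R_\mu=Z(\phi)\,\partial_\mu c+gA_\mu\times c\,,\quad Wcc=-\frac g2\,c\times c\,.
\label{R}
\ee
In these terms $\phi$ couples to the ghost only through $\partial_\mu c$. The $\phi$-exchange contribution of order $\Kt^2$ is therefore invariant under constant shifts of $c$. By Eq.~(\ref{taylor}) the term containing $Q$ must be invariant too, and so it is absent.

(b) The source-independent part of Eq.~(\ref{sti}) states that $\int R_\mu\,\delta S_g/\delta A_\mu$ vanishes at $\phi[A]$, for arbitrary $c$. After an integration by parts, the coefficient of $c$ is a local scalar of weight two, and is hence a multiple of $E$. This means that $S_g$ is invariant, for all $A$ and $\phi$, under
\be
sA_\mu=R_\mu\,,\qquad s\phi=\zeta(\phi)\,c\,,
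\label{s}
\ee
with some matrix $\zeta(\phi)$. The quadratic part of $S_g$ fixes $\zeta(0)=F^{-1}(0)$, so $\zeta$ is invertible.

(c) Complete Eq.~(\ref{s}) by $sc=-\frac g2\,c\times c$. At the stationary point we may add $\int s\phi\;\delta\Sb_2/\delta\phi$ to the left-hand side of Eq.~(\ref{sti}), which then becomes $s\Sb_2$. Since $sS_g=0$, and $s^2c=0$ by the Jacobi identity, the terms linear in $\Kt$ require $sR_\mu=0$ at $\phi[A]$. Write $Z=F^{-1}(0)+Z'(\phi)$. The terms of $sR_\mu$ without $Z'$ cancel, as they do at tree level, and there remains
\be
(sZ')\,\partial_\mu c=g\,Z'(\partial_\mu c\times c)-g\,(Z'\partial_\mu c)\times c\,.
\label{nil}
\ee
By the observation, this holds for all $\phi$. Suppose that $Z'$ starts at degree $n\ge1$ in $\phi$. As $\zeta(0)$ is invertible, the left-hand side contains a nonzero term of degree $n-1$, whereas the right-hand side starts at degree $n$ or higher. Thus $Z'=0$. Consequently, with $\epsilon=F^{-1}(0)\,c$, the invariance of $S_g$ takes the form
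\be
\delta A_\mu=\partial_\mu\epsilon+\gb\,A_\mu\times\epsilon\,,\qquad
\delta\phi=F(0)\,\zeta(\phi)\,\epsilon\,.
\label{gauge}
\ee
It is an ordinary gauge transformation, with coupling $\gb$.

(d) The variation $\delta S_g$ contains no derivatives of $A$, and its parts of different order in $A$ vanish separately. The quadratic part gives
\be
\tfrac12\,\delta M_{ab}\,A^a_\mu A^b_\mu+\gb\,M_{ab}\,A^a_\mu(A_\mu\times\epsilon)^b=0\,.
\ee
The constant part of $M$ drops out of this equation, and the degree argument of step (c) shows that $M=m^2$. The linear part then gives
\be
\delta\V_\mu=\partial_\mu\epsilon+\gb\,\V_\mu\times\epsilon\,.
\ee
Hence $(A-\V)^2$ is invariant, and the term containing $N$ must be invariant on its own.

Now join any configuration $\phi(x)$ to zero along the path $\tau\phi(x)$, with $0\le\tau\le1$. Because $\zeta$ is invertible, every infinitesimal step along the path is a transformation of the type (\ref{gauge}). The term containing $N$ vanishes at $\tau=0$, and so it vanishes always. Likewise, $\V$ is the gauge transform of zero by a group element of the form $\exp[\gb\phi+O(\phi^2)]$, which depends only on $\phi(x)$. We use its logarithm, divided by $\gb$, as the new field $\phi$. This change of integration variable does not affect $\Gamma$, since its Jacobian is trivial in dimensional regularization.

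We thus arrive at
\bea
\Sb_2&=&\int\Big[\frac{m^2}{2}(A_\mu-\V_\mu)^2-\frac g2\,L\,(c\times c)
\nonumber\\
&&\quad+\,F^{-1}(0)\,\Kt_\mu\,(\partial_\mu c+\gb\,A_\mu\times c)\Big],
\label{final}
\eea
where
\be
\V_\mu=\sum_{n\ge0}\frac{(-\gb\,\phi\,\times)^n}{(n+1)!}\,\partial_\mu\phi
=\partial_\mu\phi+\frac{\gb}{2}\,\partial_\mu\phi\times\phi+\dots
\ee
No freedom is left, and the tree graphs of Eq.~(\ref{final}) fix the leading poles of all gluon vertices in terms of $m$ and $\gb$. For instance, the cubic part of $\Gb_0$ is
\be
\frac{m^2\gb}{2}\int\partial_\mu\phi\,(A_\mu\times\phi)\,,\qquad
\phi=\frac{1}{\partial^2}\,\partial\!\cdot\! A\,.
\label{cubic}
\ee
This is a double pole of the kind found in~\cite{double}. Its residue is a vertex that couples two scalars to a {\it transverse} gluon, and two such vertices can be closed into a loop.

It remains to evaluate that loop. For $\partial\cdot A=0$ we have $\phi[A]=0$, and the tree graphs of $\Sb_2$ give the first term of Eq.~(\ref{main}). By Eq.~(\ref{count}), the next contributions are the one-loop graphs of $\Sb_2$ and the tree graphs with a single vertex of weight four. All other graphs are of the order stated below Eq.~(\ref{kappa}). The tree graphs in question sum to the weight-four action evaluated at $\phi=0$, which is the local term $\Gamma_{\rm loc}$.

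For the one-loop graphs, replace $A$ by $A+a$ and keep the terms quadratic in $a$, $\phi$, $B$ and the ghosts:
\bea
&&\int\Big[\frac{m^2}{2}(a_\mu-\partial_\mu\phi)^2+\frac{m^2\gb}{2}\,\partial_\mu\phi\,(A_\mu\times\phi)
\nonumber\\
&&\qquad+\,B\,\partial\!\cdot\! a+F^{-1}(0)\,\bar c\,\M c\,\Big].
\label{fluct}
\eea
The integral over $B$ imposes $\partial\cdot a=0$. The mixing between $a$ and $\phi$ then disappears, and the integral over $a$ does not depend on $A$. The terms in $\phi$ combine into $\frac12m^2\phi\,\M\phi$, where $\M$ is symmetric because $\partial\cdot A=0$. The real scalar and the ghosts therefore have the same kinetic operator, and together they contribute
\be
\tfrac12\,\Tr\ln\M-\Tr\ln\M=-\tfrac12\,\Tr\ln\M\,.
\ee
This establishes Eq.~(\ref{main}).

We next work out the consequences for the propagators. With $[dk]=d^dk/(2\pi)^d$, the integrals needed are
\bea
I_{ij}&=&\frac{1}{d-1}\int[dk]\,\frac{k_\mu P_{\mu\nu}(q)\,k_\nu}{(k^2)^i\,[(k+q)^2]^j}
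\label{I}\\
&=&\frac{\Gamma_{\!E}(\sigma)}{2(4\pi)^{d/2}\,\Gamma_{\!E}(i)\Gamma_{\!E}(j)}
\int_0^1\!dx\,\frac{x^{i-1}(1-x)^{j-1}}{[x(1-x)q^2]^{\sigma}}\,,
\nonumber
\eea
where $\Gamma_{\!E}$ is Euler's function and $\sigma=i+j-1-d/2$. Up to a local term,
\be
I_{11}=\frac{q^2\ln q^2}{192\pi^2}\quad(d=4)\,,\qquad
I_{11}=-\frac{|q|}{64}\quad(d=3)\,.
\ee
It is convenient to set $X=\gb^2C_AI_{11}/m^2$. Expanding the trace in Eq.~(\ref{main}) to second order in $A$ gives
\be
\Delta^{-1}(q^2)=m^2\,[\,1+\kappa X+\dots]\,.
\label{gluon}
\ee
Here and below, the dots stand for $O(q^2)$ if $d=4$, and for $O(q^2)$ up to logarithms if $d=3$.

In Eq.~(\ref{final}) the scalar does not couple to the ghosts, and the mixed $A\phi$ propagator vanishes. The ghost self-energy has therefore a single one-loop graph, with lines $P_{\mu\nu}(k)/m^2$ and $F(0)/(k+q)^2$. Using $q_\mu P_{\mu\nu}(k)q_\nu=q^2\,k_\mu P_{\mu\nu}(q)k_\nu/k^2$, we get
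\bea
F^{-1}(q^2)&=&F^{-1}(0)-\frac{g^2C_AF(0)}{m^2q^2}\int[dk]\,\frac{q_\mu P_{\mu\nu}(k)q_\nu}{(k+q)^2}+\dots
\nonumber\\
&=&F^{-1}(0)\,[\,1-(d-1)X+\dots]\,.
\label{ghost}
\eea
This is the same as in the Curci-Ferrari model~\cite{BPR}. Dividing the logarithms of Eqs.~(\ref{gluon}) and (\ref{ghost}) eliminates $X$, and yields
\be
\lim_{q^2\to0}\;\frac{\ln[\Delta(q^2)/\Delta(0)]}{\ln[F(q^2)/F(0)]}
=-\frac{\kappa}{d-1}=-\frac{1}{2(d-1)}\,.
\label{ratio}
\ee
This relation involves neither the coupling, nor the mass, nor $N$, nor the renormalization scheme. The limit is $-1/6$ in four dimensions and $-1/4$ in three, whereas the ghost loop alone gives $-1/3$ and $-1/2$.

The quantity studied in~\cite{AP} is the renormalization-group invariant $\widehat d=g^2\widehat\Delta$, where $\widehat\Delta$ is the background gluon propagator. It is related to $\Delta$ by $\widehat\Delta^{-1}=(1+G)^2\Delta^{-1}$~\cite{PTrev}. In the Landau gauge, $-G$ is the transverse part of the correlator of $D_\mu c$ and $D_\nu\bar c$, and $1+G(0)=F^{-1}(0)$~\cite{GHQ}. In particular, $\widehat d(0)=\gb^2/m^2$, which is the inverse square of the decay constant of~\cite{Comitini}.

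To find $G$, we include in (iii) a source $\Omega_\nu$ for $D_\nu\bar c$, of weight one. In a 1PI graph with loops, an external antighost cannot be attached to the vertex of $\Omega$, so it enters the corrections only through $\Kt$. The weight-two terms linear in $\Omega$ are therefore the classical one and a term $\Omega_\nu Y(\phi)\Kt_\nu$. The latter contributes only a constant to $G$ at this order, again because the $A\phi$ propagator vanishes. The remaining graph joins $gA_\mu\times c$ to $gA_\nu\times\bar c$:
\bea
G(q^2)-G(0)&=&-\frac{g^2C_AF(0)}{(d-1)m^2}\int[dk]\,\frac{P_{\mu\nu}(q)P_{\mu\nu}(k)}{(k+q)^2}+\dots
\nonumber\\
&=&F^{-1}(0)\,X+\dots
\eea
Together with Eq.~(\ref{gluon}), this gives
\be
\widehat d^{\,-1}(q^2)=\widehat d^{\,-1}(0)+(2+\kappa)\,C_AI_{11}+\dots
\ee
In four dimensions, therefore,
\be
\widehat d^{\,-1}(q^2)=\widehat d^{\,-1}(0)+\frac{5\,C_A}{384\pi^2}\,q^2\ln q^2+O(q^2)\,,
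\label{dhat}
\ee
while for $d=3$ the second term is $-5C_A|q|/128$. Like the ultraviolet logarithm of $\widehat d^{\,-1}$, whose coefficient is $11C_A/48\pi^2$, the infrared one is a pure number.

We turn to the vertices in $d=4$. For an operator $-(\partial+\varpi)^2-{\cal E}$, with connection $\varpi_\mu$ of curvature $\varpi_{\mu\nu}$, the coefficient of $\ln t^2$ in the trace of its logarithm is given by the heat kernel expansion~\cite{Vassilevich} as
\be
\frac{1}{16\pi^2}\int{\rm tr}\Big(\frac{1}{12}\,\varpi_{\mu\nu}\varpi_{\mu\nu}+\frac12\,{\cal E}^2\Big)\,.
\ee
Let $\A_\mu$ be the matrix $\gb A_\mu\times$. The operator $\M$ has this form, with $\varpi_\mu=\A_\mu/2$ and ${\cal E}=-\A_\mu\A_\mu/4$. Thus the logarithmic part of Eq.~(\ref{main}) is
\be
\frac{\kappa\ln t^2}{16\pi^2}\int\Big[\frac{\gb^2C_A}{48}\,{\cal F}_{\mu\nu}{\cal F}_{\mu\nu}
-\frac{1}{32}\,{\rm tr}\,(\A_\mu\A_\mu)^2\Big],
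\label{logs}
\ee
where ${\cal F}_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+\frac12\gb\,A_\mu\times A_\nu$. The quadratic terms reproduce Eq.~(\ref{gluon}), and the quartic ones give the logarithms of the four-gluon vertex. The cubic terms show that the transversely projected three-gluon vertex equals its tree-level expression multiplied by
\be
\kappa\,\frac{g^2C_AF^3(0)}{384\pi^2}\,\ln t^2\,,
\label{three}
\ee
up to terms without a logarithm.

For $\kappa=1$, Eqs.~(\ref{gluon}) and (\ref{three}) coincide with Eqs.~(25) and (24) of~\cite{BPR}. These formulas hold in the Curci-Ferrari model, but in a theory obeying (i)--(iii) they are too large by a factor of two. The signs are unchanged, so the maximum of $\Delta$ at nonzero momentum and the zero crossing of the three-gluon vertex both survive.

It is easy to see why the effect is hidden in the SD equation for the gluon. The poles on the internal legs of the vertices are indeed annihilated by the transverse propagators. The two-scalar state, however, occurs inside the dressed vertices, as a cut in the channel of the external momentum. A truncation that retains the scalar only as a pole omits this cut.

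Three examples clarify the role of the assumptions. The weakly coupled $SU(2)$ Higgs model with one doublet satisfies all of them, with an elementary $\phi$, and offers a direct check. The loop of a real adjoint scalar contributes $-2g^2C_AI_{11}$ to $\Delta^{-1}$. The Goldstone triplet couples with half that strength and contributes one quarter of this amount, while the ghost loop gives $g^2C_AI_{11}$. The sum corresponds to $\kappa=1/2$.

The Curci-Ferrari model, with $\kappa=1$, violates (i), because its gluon self-energy is not transverse. Finally, one may write the mass term using a transverse gauge-invariant composite field~\cite{Ah}. This preserves BRST symmetry and reproduces the Curci-Ferrari correlators in the Landau gauge. Its local form, however, contains a Lagrange multiplier and a second pair of ghosts, whose massless loops remove that of the scalar. Assumption (iii) thus cannot be dropped: the value $\kappa=1$ requires either a violation of (i) or further massless excitations.

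Since the solutions of~\cite{AP} were obtained in the Feynman gauge, we finally ask what happens for a nonzero gauge-fixing parameter $\xi$, taking $d=4$. We assume here that the Green's functions can be expanded in $\xi$, and that Eqs.~(\ref{sti}) and (\ref{seff}) hold order by order, with $-\frac12\xi B^2$ added to Eqs.~(\ref{gam}) and (\ref{seff}). If $\xi$ is given weight two, Eq.~(\ref{count}) remains valid. Every $\xi$-dependent term of $\Sb$ has weight four or more, so $\Sb_2$ is still given by Eq.~(\ref{final}), with the Landau gauge values of $m$ and $\gb$.

In Eq.~(\ref{fluct}) the constraint on $a$ is now replaced by the term $(\partial\cdot a)^2/2\xi$. Integration over $a$ changes the free kinetic operator of $\phi$ from $m^2k^2$ to $m^2k^4/(k^2+\xi m^2)$. Each scalar line $1/k^2$ accordingly becomes $1/k^2+\xi m^2/k^4$, and the one-loop part of $\Delta^{-1}$ is
\be
\gb^2C_A\Big[\tfrac12 I_{11}-\xi m^2I_{12}-\tfrac12\,\xi^2m^4I_{22}\Big].
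\ee
From Eq.~(\ref{I}), $I_{12}=-\ln q^2/64\pi^2$ up to a constant, and $I_{22}=1/(32\pi^2q^2)$. The leading nonanalytic terms at orders $\xi^0$, $\xi$ and $\xi^2$ are therefore
\be
\frac{\gb^2C_A}{16\pi^2}\left[\frac{q^2}{24}\ln q^2+\frac{\xi m^2}{4}\ln q^2-\frac{\xi^2m^4}{4q^2}\right].
\label{xi}
\ee
A logarithm of order $\xi$ is known from the Nielsen identities~\cite{Nielsen}. The last term is more singular: it adds the massless pole $\xi^2\gb^2C_A/(64\pi^2q^2)$ to the transverse propagator. Its residue does not contain $m$, and for $\gb=g$ it equals the $\xi^2$ term of the ordinary one-loop propagator~\cite{CG}, which provides another check.

The one-loop graphs for $G$ contain a single bosonic line, and are at most linear in $\xi$. They cannot cancel the pole, which therefore appears in $\widehat\Delta$ as well. Order by order in $\xi$, infrared finiteness is thus special to the Landau gauge. We make no claim about the resummed series at $\xi=1$.

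In conclusion, the STIs and Taylor's theorem determine the leading interactions of the scalar responsible for the gluon mass. Its loop removes exactly one half of the leading nonanalytic term of every transverse gluon function, and leaves that of the ghost propagator intact. The approach of an infrared finite solution to its saturation value is then fixed by the single constant $\widehat d(0)$. These statements are independent of any truncation, but they are conditional on (i)--(iii), which we have not derived from the Lagrangian. They do not determine $\widehat d(0)$ itself.

We have not confronted the results with lattice data. With $\alpha_s\approx0.3$ and the value $\widetilde Z_1F(0)\approx2.4$ used in~\cite{facets}, the coefficient in Eq.~(\ref{three}) is about $0.02$ for $\kappa=1/2$ and $0.04$ for $\kappa=1$. The slopes near $0.11$ that describe the data below $0.5$~GeV in that work exceed both, so in neither case can this window be asymptotic. The cleanest test is Eq.~(\ref{ratio}) in three dimensions, where the limit is approached as a power and only the two propagators are needed. A value of $-1/2$ instead of $-1/4$ would rule out the Schwinger mechanism in the minimal form defined by (i)--(iii).

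\end{document}
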